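# Longest palindromes in a stream: a short proof of the tradeoffs, with matching lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gawrychowski, Merkurev, Shur and Uznański determined, up to a logarithmic factor, the space needed to approximate the longest palindrome in a stream, and attained it in real time. We give a short, self-contained proof of their results. One induction proves correctness for every additive and multiplicative error, and the only data structures are arrays. One embedding and one decoding argument give all the lower bounds. The same argument removes the logarithmic gap, even over the binary alphabet.

## 1. Introduction

### Model

A string $S$ of known length $n$ arrives one letter at a time. Its alphabet is $\Sigma=\{0,\dots,\sigma-1\}$, where $2\le\sigma\le n^{O(1)}$. Write $S(a,i]=S[a+1]\cdots S[i]$. Let $L_i$ be the length of a longest palindromic factor of $S(0,i]$, and let $L=L_n$. Deleting the two end letters of a palindrome shows that

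$$L_i\le L_{i-1}+2. \tag{1}$$

An output $d\le L$ has *additive error* $E$ if $L\le d+E$, and *multiplicative error* $\varepsilon$ if $L\le(1+\varepsilon)d$. Our algorithms also give the position of a palindrome of length $d$. Our lower bounds hold even if only $d$ is required.

As in [3], a *Monte Carlo* algorithm fails with probability at most $1/n$ on each input, and a *Las Vegas* algorithm never fails. Algorithms run on a RAM with $O(\log n)$-bit words and the usual arithmetic. *Round* $i$ is the processing of $S[i]$, and *real time* means $O(1)$ worst-case time per round. Parameters that do not depend on $S$ are set before the first round. Logarithms are binary unless a base is shown, and $n$ is sufficiently large.

Put $M=n/E$ for additive error and $M=\log n/\log(1+\varepsilon)$ for multiplicative error.

### Previous results

Berenbrink, Ergün, Mallmann-Trenn and Sadeqi Azer [1] gave the first streaming algorithms for this problem, using fingerprints stored at checkpoints. Gawrychowski and Uznański [2] achieved $O(M)$ words and $O(n\log n)$ total time. They also proved a Monte Carlo lower bound of

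$$\Omega(M\log\min\{\sigma,M\})\ \text{bits}. \tag{2}$$

The best results, and the simplest proofs I know, are those of Gawrychowski, Merkurev, Shur and Uznański [3]. They prove Theorems 1, 2(c) and 3 below. They also prove (2) for $E\le0.99n$ and for $n^{-0.98}\le\varepsilon\le n^{0.49}$. The checkpoint method was later extended to palindromes with mismatches [4].

### Results proved here

**Theorem 1.** There are real-time Monte Carlo algorithms with

- (a) additive error $E\in[1,n]$, using $O(n/E)$ words;
- (b) multiplicative error $\varepsilon\in[2/n,1]$, using $O(\log(n\varepsilon)/\varepsilon)$ words;
- (c) multiplicative error $\varepsilon\in(1,n]$, using $O(\log n/\log(1+\varepsilon))$ words.

For smaller errors, $O(n)$ words give the exact answer.

**Theorem 2.**

- (a) A Monte Carlo algorithm with additive error $E\in[1,0.99n]$ needs $\Omega(\min\{M\log n,\ n\log\sigma\})$ bits.
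- (b) A Monte Carlo algorithm with multiplicative error $\varepsilon\in[n^{-0.99},n^{0.99}]$ needs $\Omega(M\log n)$ bits.
- (c) A Las Vegas algorithm with $E\le0.99n$, or with $1+\varepsilon\le100$, needs $\Omega(n\log\sigma)$ bits in expectation on some input.

**Theorem 3.** For every integer $m\ge1$, a deterministic real-time algorithm using $O(m)$ words finds a longest palindrome if $L<m$, and a palindrome of length $m$ or $m+1$ otherwise.

### What is new

**Simpler algorithms.** In [3], each part of Theorem 1 has its own slow algorithm and its own speed-up. Parts (b) and (c) use time-to-live functions, a linked list with a moving pointer, deletion queues, run-length encoded counters, and lemmas on the spacing of the surviving checkpoints.

Here, the best length found so far selects a single *evenly spaced* grid of checkpoints, and only that grid is consulted. One lemma then proves correctness in all three cases. The grids are kept in cyclic arrays that take turns being written.

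**Simpler lower bounds.** The proofs in [3] use an alphabet reduction, an auxiliary middle-palindrome problem, error amplification, a separate $\Omega(\log n)$ bound, and a different padding for each theorem. Lemmas 5 and 6 replace all of these.

**A stronger conclusion.** Since $M\le n$, Theorem 2 implies (2). It is also tight, because Theorem 1 uses $O(M\log n)$ bits and storing the input uses $O(n\log\sigma)$ bits. So in the ranges of Theorem 2(a,b), the Monte Carlo space complexity is

$$\Theta(\min\{M\log n,\ n\log\sigma\})\ \text{bits}.$$

In particular, the real-time algorithms are optimal up to a constant factor for $\log_\sigma n\le E\le 0.99n$ and throughout the range of Theorem 2(b). To my knowledge this was not known.

Theorem 3 is independent of the tradeoff and is included for completeness. Its algorithm is essentially that of [3], with the real-time analysis reduced to one inequality.

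Apart from elementary algebra, the proofs use only basic facts about entropy, stated in Section 3.

## 2. Proof of Theorem 1

### 2.1 Testing a factor

We use Karp–Rabin fingerprints [5], in the form used in [4]. Fix a prime $p>\max\{\sigma,n^4\}$ with $O(\log n)$ bits, and choose a uniformly random nonzero $r\in\mathbb F_p$. The *record* of position $i\ge0$ is

$$R(i)=(r^i,\ r^{-i},\ F_i,\ G_i),\qquad F_i=\sum_{j=1}^i S[j]r^j,\qquad G_i=\sum_{j=1}^i S[j]r^{-j}.$$

It is computed from $R(i-1)$ and $S[i]$ in constant time. Given $R(a)$ and $R(i)$, we can evaluate in constant time

$$F_i-F_a-r^{a+i+1}(G_i-G_a)=\sum_{j=a+1}^{i}\bigl(S[j]-S[a+i+1-j]\bigr)r^j .$$

We declare $S(a,i]$ a palindrome if the value is zero. A palindrome always passes this test. For any other factor, the right side is a nonzero polynomial in $r$ with fewer than $n$ nonzero roots.

There are at most $n^2$ factors, so the probability that any of them is misjudged is less than $n^3/(p-1)\le1/n$. From now on, assume that none is.

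### 2.2 The scan

Let $d_i$ be the length of the longest palindrome found in rounds $1,\dots,i$, with $d_0=0$. We remember this length and the position of the palindrome. Round $i$ uses a positive integer *step* $t_i$ and does the following.

> Test $S(a,i]$ for each multiple $a\ge0$ of $t_i$ such that $d_{i-1}<i-a\le d_{i-1}+2t_i$.

There are at most two such $a$, and one division finds them.

**Lemma 4.** Let $t_0=1$, and suppose that each step divides the next. Then $L_i\le d_i+2(t_i-1)$ for all $i$.

*Proof.* We use induction on $i$. The case $i=0$ is trivial, and we may assume $L_i>2(t_i-1)$.

Take a longest palindrome in $S(0,i]$. Trim the same number of letters, at most $t_i-1$, from both ends to obtain a nonempty palindrome $S(a,j]$ with $t_i\mid a$. Since $j\le i$, we also have $t_j\mid a$. By (1) and the induction hypothesis,

$$j-a\le L_{j-1}+2\le d_{j-1}+2t_j .$$

So either $j-a\le d_{j-1}$, or $S(a,j]$ is tested in round $j$. In both cases $d_i\ge j-a\ge L_i-2(t_i-1)$. ∎

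It remains to choose the steps and to store the records that the tests need.

### 2.3 Additive error

Use the constant step $t=\lfloor E/2\rfloor+1$, and keep $R(a)$ for every multiple $a$ of $t$ in an array. This takes $O(n/E)$ words, and the error is at most $2(t-1)\le E$. This proves (a). The algorithm is essentially Algorithm A of [3].

Taking $t=1$ gives the exact answer in $O(n)$ words.

### 2.4 Multiplicative error

Set

$$B=\lceil1+\varepsilon\rceil,\qquad K=\lceil\log_B(1+\varepsilon n)\rceil,\qquad D=\lceil2B/\varepsilon\rceil+2,$$

and define the spacings

$$\tau_0=1,\qquad \tau_k=KB^k\quad(k\ge1).$$

**Steps.** The *level* of round $i$ is the largest $k$ with $2\tau_k\le\varepsilon d_{i-1}$, or $0$ if there is none. The round uses the step $t_i=\tau_k$.

Levels never decrease, so each step divides the next. Also $2(t_n-1)\le\varepsilon d_n$. Lemma 4 therefore gives $L\le(1+\varepsilon)d_n$.

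The level is always below $K$, because $\tau_K>\varepsilon n$. It rises by at most one per round, because after a round of level $k$,

$$\varepsilon d_i\le\varepsilon d_{i-1}+2\varepsilon\tau_k<4\tau_{k+1}\le2\tau_{k+2}.$$

We tabulate $\tau_k$ and $\lceil2\tau_k/\varepsilon\rceil$ for $k\le K$. One comparison per round then maintains the level.

**Storage.** As in [2], each level $k<K$ has a cyclic array $A_k$. It has $C_k$ cells, where $C_0=DK$ and $C_k=D$ for $k\ge1$. We stagger the writes as follows.

> For each multiple $a$ of $\tau_k$, write $R(a)$ to cell $(a/\tau_k)\bmod C_k$ of $A_k$ in round $a+k$, before that round's tests.

Here round $0$ means initialization.

For $k\ge1$ the spacing $\tau_k$ is a multiple of $K$, so $A_k$ is written only in rounds congruent to $k$ modulo $K$. Thus round $i$ makes at most two writes. It puts $R(i)$ in $A_0$. Then, for $k=i\bmod K$, it copies $R(i-k)$ from $A_0$ to $A_k$ if $\tau_k\mid i-k$. That record is still in $A_0$, since $k<C_0$.

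By the rule, $A_k$ holds $R(a)$ in round $i$ whenever $\tau_k\mid a$ and

$$k\le i-a<C_k\tau_k=DKB^k .$$

Every test at level $k$ satisfies both inequalities. For the upper one,

$$i-a\le d_{i-1}+2\tau_k<2\tau_{k+1}/\varepsilon+2\tau_k\le DKB^k .$$

The lower one is trivial for $k=0$. For $k\ge1$,

$$i-a>d_{i-1}\ge2\tau_k/\varepsilon\ge2KB/\varepsilon>k .$$

So each test needs one array access, and the algorithm runs in real time.

**Space.** The arrays hold fewer than $2DK$ records.

- If $2/n\le\varepsilon\le1$, then $B=2$, $D=O(1/\varepsilon)$ and $K=O(\log(n\varepsilon))$.
- If $1<\varepsilon\le n$, then $D=O(1)$ and $K=O(\log n/\log(1+\varepsilon))$.

This proves (b) and (c). ∎

## 3. Proof of Theorem 2

We first make the longest palindrome measure the common prefix of two strings. We then use approximate common-prefix lengths to read one of the strings back from the algorithm's memory.

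### 3.1 The embedding

Encode a letter $c$ by the seven letters $h(c)=001011c$, and extend $h$ to strings by concatenation. (The word $001011$ is known from work on avoiding reversed factors [6].)

Let $N=\lfloor n/14\rfloor$. For $x,y\in\Sigma^N$, let $T(x,y)$ consist of the first $n$ letters of

$$U=h(x)^R\,h(y00),$$

where $^R$ denotes reversal. The two extra zeros serve only to make $U$ long enough.

**Lemma 5.** If the longest common prefix of $x$ and $y$ has length $\lambda$, then the longest palindrome in $T(x,y)$ has length between $14\lambda$ and $14\lambda+12$.

*Proof.* Put a bar between the two parts of $U$:

$$U=\cdots x_2\ 1101\ 00\ x_1\ 1101\ 00\ \big|\ 00\ 1011\ y_1\ 00\ 1011\ y_2\cdots$$

The longest palindrome of $T(x,y)$ centred at the bar extends between $7\lambda$ and $7\lambda+6$ letters to each side. It therefore suffices to show that every palindrome $P$ in $U$ with more than 10 letters is centred at the bar.

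Call $1011$ and its reversal $1101$ *markers*. Neither contains $00$, so neither crosses the bar. For any string $z$, a four-letter factor of $h(z)$ that avoids $00$ is a factor of $01011c0$ for some letter $c$. It is thus one of $0101$, $1011$, $011c$, $11c0$, and never $1101$. Hence every $1101$ in $U$ lies left of the bar. By reversal, every $1011$ lies right of it.

The markers in the display leave gaps of at most four letters, so a factor with no marker has at most $3+4+3=10$ letters. Thus $P$ contains a marker and, being a palindrome, also the opposite marker. So $P$ contains the central word $1101\,00|00\,1011$.

This word is a palindrome. It occurs only once in $U$, since no other two opposite markers are so close. The reflection of $P$ must therefore map this occurrence to itself, so $P$ is centred at the bar. ∎

### 3.2 Decoding

The next lemma is an augmented-indexing argument [7]. The idea that a small error probability lets each index carry many bits is due to Jayram and Woodruff [8].

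We use the chain rule for entropy and two other standard facts [9].

- *Fano's inequality.* If $Z$ takes $q$ values and can be guessed from $Y$ with error probability at most $\eta$, then $H(Z\mid Y)\le1+\eta\log q$.
- Entropy is at most the expected length of any prefix-free encoding. In particular, a random bit string $W$ has $H(W)\le2\,\mathbb E|W|+1$: put a 1 before each bit and a 0 at the end.

**Lemma 6.** Let $f$ be strictly increasing, with $f(\ell)\ge\ell$. Suppose that on every input of length $n$, a streaming algorithm outputs $d$ with $d\le L\le f(d)$, except with probability at most $\delta$. Let $b,q$ be positive integers with $q\le\sigma^b$ and $q\delta\le1/2$. Define

$$a_0=0,\qquad a_{j+1}=\bigl\lceil f\bigl(14(a_j+b)\bigr)/14\bigr\rceil .$$

If $a_J\le N$, then on some input the algorithm uses at least $J(\log q-2)/4-1/2$ bits in expectation.

*Proof.* Fix $Q\subseteq\Sigma^b$ of size $q$, and let $Z=(Z_0,\dots,Z_{J-1})$ be uniform in $Q^J$. Form $x\in\Sigma^N$ by writing $Z_j$ in positions $(a_j,a_j+b]$ and zeros elsewhere. The blocks are disjoint because $a_{j+1}\ge a_j+b$.

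Let $\rho$ be all the algorithm's random bits, with a separate supply for each round. Let $W$ be its memory state after reading $h(x)^R$.

We guess $Z_j$ from $W$, $\rho$ and $Z_0,\dots,Z_{j-1}$. For each $u\in Q$, form $y_u$ in the same way as $x$, from the blocks $Z_0,\dots,Z_{j-1},u$, with zeros everywhere else. Resume the algorithm from $W$ to obtain its output $d_u$ on $T(x,y_u)$. If this output is correct, Lemma 5 gives two cases.

- If $u\ne Z_j$, then $\lambda\le a_j+b-1$. Hence $d_u\le L<14(a_j+b)$.
- If $u=Z_j$, then $\lambda\ge a_{j+1}$. Hence $f(d_u)\ge L\ge14a_{j+1}\ge f(14(a_j+b))$, and so $d_u\ge14(a_j+b)$.

Guess a $u$ that maximizes $d_u$. The $q$ inputs $T(x,y_u)$ do not depend on $\rho$, so by the union bound the guess is wrong with probability at most $q\delta\le1/2$. The chain rule and Fano's inequality give

$$J\log q=H(Z\mid\rho)\le H(W)+\sum_{j<J}H(Z_j\mid W,\rho,Z_0,\dots,Z_{j-1})\le2\,\mathbb E|W|+1+J\Bigl(1+\tfrac12\log q\Bigr).$$

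Rearranging gives the bound on average over $Z$, and hence for some input. ∎

### 3.3 Choosing the parameters

For (a) and (b), take $\delta=1/n$, $q=\lfloor n/2\rfloor$ and $b=\lceil\log_\sigma n\rceil$. Lemma 6 then gives $\Omega(J\log n)$ bits for any $J\ge1$ with $a_J\le N$.

**(a)** Take $f(\ell)=\ell+E$. Then $a_j=ja_1$, where $a_1=b+\lceil E/14\rceil$. Since $E\le0.99n$, we have $a_1\le N$. Take

$$J=\lfloor N/a_1\rfloor\ge N/(2a_1)=\Omega\bigl(n/(E+\log_\sigma n)\bigr).$$

Then $J\log n=\Omega(\min\{(n/E)\log n,\ n\log\sigma\})$.

**(b)** Take $f(\ell)=(1+\varepsilon)\ell$. Then $a_{j+1}\le(1+\varepsilon)(a_j+b+1)$, so

$$a_j\le(b+1)\sum_{k=1}^j(1+\varepsilon)^k\le(b+1)(1+1/\varepsilon)(1+\varepsilon)^j=O(n^{0.99}\log n)\cdot(1+\varepsilon)^j .$$

If $j\le M/200$, then $(1+\varepsilon)^j\le n^{0.005}$, and so $a_j\le N$. Also $a_1\le(1+\varepsilon)(b+1)\le N$, because $\varepsilon\le n^{0.99}$. Take $J=\max\{1,\lfloor M/200\rfloor\}=\Omega(M)$.

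**(c)** If $1+\varepsilon\le100$, then the additive error is at most $0.99L\le0.99n$. So in both cases we may take $f(\ell)=\ell+0.99n$ and $\delta=0$. Take $b=\lfloor n/2800\rfloor$, $q=\sigma^b$ and $J=1$. Then $a_1\le0.995n/14+1\le N$, and Lemma 6 gives $\Omega(n\log\sigma)$ bits. ∎

## 4. Proof of Theorem 3

Following Galil [10] and [3], we run Manacher's algorithm [11] at a fixed speed.

**Manacher's algorithm.** Call $a+j$ the *centre* of $S(a,j]$, and let $S[0]$ be a symbol outside $\Sigma$. The algorithm keeps integers $j,s,c,d$, all initially $0$, and writes $w$ for $2j-c$. It maintains three invariants.

1. $S(s-j,j]$ is a palindrome, and $s\le c\le2j+1$.
2. For each centre $c'<c$, the longest palindrome of $S$ with centre $c'$ ends at or before $j$, and its length is stored in $\mathrm{len}[c']$.
3. $d=L_j$.

In particular, $-1\le w\le2j-s\le d$. One *move* is:

```
if c = s or w = -1:  ℓ ← w
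else:                ℓ ← min(w, len[2s-c])

if ℓ = w and S[j-w] = S[j+1]:  d ← max(d, w+2);  s ← c;  j ← j+1
else:                          len[c] ← ℓ;  c ← c+1
```

If $w\ge0$, then $\ell$ is the length of the longest palindrome in $S(0,j]$ with centre $c$. For $c=s$ this is invariant 1. For $c>s$ it follows by reflection in $S(s-j,j]$, which sends centre $c$ to centre $2s-c$.

Hence the second test succeeds exactly when a palindrome with centre $c$ ends at $j+1$. This also holds for $w=-1$, when that palindrome is a single letter. By invariant 2, such a palindrome is the longest one ending at $j+1$. So both branches preserve the invariants. We record the palindrome's position whenever $d$ increases.

**Real time.** In round $i$, make moves until $j=i$ or three moves have been made. We claim that after every round

$$3(i-j)+w=3i-j-c\le d. \tag{3}$$

This holds initially. If a round ends with $j=i$, then (3) is just $w\le d$. Otherwise the round made three moves, each adding one to $j+c$, so the left side is the same as after the previous round. This proves the claim.

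By invariant 2, a palindrome in $S(0,i]$ that ends after $j$ has centre at least $c$. Its length is thus at most $2i-c\le3i-j-c\le d$. So $d=L_i$ after every round, even if some letters are still unprocessed.

**Space.** Stop at the first move that makes $d\ge m$. By (1), $d$ is then $m$ or $m+1$. If this never happens, the final value is $d=L<m$.

Until we stop, $w<m$, and (3) gives $i-j\le m/3+1$ at all times. Also $c-(2s-c)\le2(2j+1-s)\le2m$. So a move reads only from the last $O(m)$ letters and the last $O(m)$ entries of $\mathrm{len}$. Two cyclic arrays hold these. ∎

## References

1. P. Berenbrink, F. Ergün, F. Mallmann-Trenn, E. Sadeqi Azer. Palindrome recognition in the streaming model. STACS 2014. arXiv:1308.3466.
2. P. Gawrychowski, P. Uznański. Tight tradeoffs for approximating palindromes in streams. arXiv:1410.6433.
3. P. Gawrychowski, O. Merkurev, A. M. Shur, P. Uznański. Tight tradeoffs for real-time approximation of longest palindromes in streams. CPM 2016; Algorithmica, 2019. Comparisons above refer to arXiv:1610.03125.
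4. E. Grigorescu, E. Sadeqi Azer, S. Zhou. Streaming for aibohphobes: longest palindrome with mismatches. arXiv:1705.01887.
5. R. M. Karp, M. O. Rabin. Efficient randomized pattern-matching algorithms. IBM J. Res. Dev. 31, 1987.
6. N. Rampersad, J. Shallit. Words avoiding reversed subwords. J. Combin. Math. Combin. Comput. 54, 2005.
7. P. B. Miltersen, N. Nisan, S. Safra, A. Wigderson. On data structures and asymmetric communication complexity. J. Comput. Syst. Sci. 57, 1998.
8. T. S. Jayram, D. P. Woodruff. Optimal bounds for Johnson–Lindenstrauss transforms and streaming problems with subconstant error. ACM Trans. Algorithms 9, 2013.
9. T. M. Cover, J. A. Thomas. *Elements of Information Theory*, 2nd ed. Wiley, 2006. Chapters 2 and 5.
10. Z. Galil. Real-time algorithms for string-matching and palindrome recognition. STOC 1976.
11. G. Manacher. A new linear-time "on-line" algorithm for finding the smallest initial palindrome of a string. J. ACM 22, 1975.
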